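\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\Ent}{\mathsf{S}}

\begin{document}

\title{Phase separation in the double-exchange model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
The double-exchange model describes electrons that hop in a background of classical spins. The hopping favors ferromagnetism, and it competes with an antiferromagnetic superexchange. It has long been predicted that the lightly doped system splits into an undoped antiferromagnet and a ferromagnetic metal, instead of forming the canted state proposed by de~Gennes.

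We prove this for weak superexchange. At zero temperature we find the phase diagram for all densities and in all dimensions. In dimension two or more we show that the separation persists at low positive temperature, where the density is a discontinuous function of the chemical potential.

The main estimate is a Berezin--Li--Yau inequality in which each site is weighted by the square of the local alignment of the spins. It holds for every spin configuration. The passage to positive temperature uses an entropy inequality, and requires neither reflection positivity nor a cluster expansion.
}

\vspace{1mm}
\noindent
{\footnotesize {\it Keywords:} double exchange, phase separation, first-order transition, sums of eigenvalues.

\noindent
{\it 2020 Math.\ Subj.\ Class.:} 82B10, 82B20, 82B26.}
\end{quote}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The double-exchange model}

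Double exchange was proposed by Zener \cite{Zen}, and developed by Anderson and Hasegawa \cite{AH}, to explain the ferromagnetism of doped manganites. Each site $x$ of a finite set $\Lambda\subset\bbZ^d$ carries a classical spin $S_x$, a unit vector of $\mathbb R^3$. An infinite Hund coupling forces an electron at $x$ into the spin state $z_x\in\bbC^2$ that points along $S_x$. The hopping amplitudes are therefore
\[
t_{xy}=\langle z_x,z_y\rangle,\qquad |t_{xy}|^2=\tfrac12(1+S_x\cdot S_y).
\]
Together with an antiferromagnetic superexchange $J>0$, this gives the Hamiltonian
\begin{equation}\label{ham}
\mathcal H_\Lambda(S)=-\sum_{\substack{x,y\in\Lambda\\ x\sim y}}t_{xy}\,c_x^\dagger c_y+2d\sum_{x\in\Lambda}c_x^\dagger c_x+J\sum_{\substack{\{x,y\}\subset\Lambda\\ x\sim y}}(1+S_x\cdot S_y).
\end{equation}
Here $x\sim y$ denotes nearest neighbors, and $c_x^\dagger,c_x$ are spinless fermion operators. The second term only shifts the chemical potential. The phases of the $z_x$ play no role, since they can be removed by a gauge transformation.

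De~Gennes \cite{dG} argued that doping cants the two sublattices of the antiferromagnet uniformly. Nagaev \cite{Nag} argued instead for inhomogeneous states. The question became prominent with the discovery of colossal magnetoresistance, which is widely attributed to phase separation; see the review \cite{DHM}. Arovas and Guinea \cite{AG}, and Kagan, Khomskii and Mostovoy \cite{KKM}, found that the canted state is unstable. For small $J$, a Maxwell construction in \cite{KKM} predicts a mixture of the undoped N\'eel state and a saturated ferromagnet. Monte Carlo simulations support this picture \cite{Yun,YM,Alo}.

These studies compare selected trial states, use mean-field approximations, or treat small clusters. Many other states compete, among them spirals and gases of magnetic polarons. Flux, skyrmion and island phases appear at larger $J$ \cite{Alo}. We know of no earlier proof of phase separation in this model, at zero or at positive temperature.

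The closest rigorous result concerns the Falicov--Kimball model. Freericks, Lieb and Ueltschi \cite{FLU} proved segregation in its ground states, by adding a boundary term to the lattice form of the inequality of Berezin \cite{Ber} and Li and Yau \cite{LY}. Their estimate applies to \eqref{ham} when all spins are collinear. It does not cover spins that turn gradually, and at low density its boundary term is too small to outweigh the superexchange.

\subsection{Ground states}

We need some notation. Integrals over $k$ or $q$ run over $[-\pi,\pi]^d$, with Lebesgue measure normalized to 1. Let
\[
\varepsilon_k=2d-2\sum_{i=1}^d\cos k_i,\qquad p(\mu)=\int(\mu-\varepsilon_k)_+\,\dd k,\qquad e_0(n)=\sup_\mu\,\{\mu n-p(\mu)\}.
\]
Thus $p$ is the pressure of polarized free electrons, $p'$ is their density, and $e_0$ is their energy per site. Let $K$ be the one-particle operator of \eqref{ham}, with $K(x,x)=2d$ and $K(x,y)=-t_{xy}$ for $x\sim y$. We measure the alignment of the spins around $x$ by
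\begin{equation}
w_x=\frac1{2d}\sum_{y\in\Lambda,\;y\sim x}|t_{xy}|^2,\qquad v_x=1-w_x .
\end{equation}
Inside a ferromagnetic region $w_x=1$, and inside a N\'eel region $w_x=0$. The superexchange energy equals $2dJ\sum_x w_x$. Our basic estimate is the following.

\begin{theorem}\label{thmineq}
For each $d\geq1$ there is $\mu_0\in(0,1]$ such that, for all $0<\mu\leq\mu_0$, all finite $\Lambda$ and all spin configurations,
\[
\Tr(\mu-K)_+\leq p(\mu)\sum_{x\in\Lambda}w_x^2 .
\]
\end{theorem}

The Berezin--Li--Yau argument gives this bound with $w_x^2$ replaced by 1. Some restriction on $\mu$ is needed: in a uniformly canted state with $\mu=2d$, the left side is $p(\mu)\sum_x\sqrt{w_x}$ to leading order.

The exponent 2 is what produces phase separation. Define $p_{\rm c}$, $\mu_{\rm c}$ and $n_{\rm c}$ by
\begin{equation}
p_{\rm c}=2dJ=p(\mu_{\rm c}),\qquad n_{\rm c}=p'(\mu_{\rm c}),
\end{equation}
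so that $n_{\rm c}$ is of order $J^{d/(d+2)}$ for small $J$. At $\mu=\mu_{\rm c}$ the ferromagnet and the N\'eel state both have zero grand-canonical energy. By Theorem \ref{thmineq}, the energy of any configuration is at least $p_{\rm c}X(\Lambda)$, where
\begin{equation}
X(A)=\sum_{x\in A}w_xv_x .
\end{equation}
This quantity counts canted sites and sites at an interface.

Let $\Lambda$ be a cube of even side $L$. We denote by $E_\Lambda(N)$ the lowest energy of $N$ electrons, minimized over all spin configurations.

\begin{theorem}\label{thmground}
For each $d\geq1$ there is $J_0>0$ such that the following holds for $0<J\leq J_0$. Let $N=\lfloor nL^d\rfloor$ and $L\to\infty$.
\begin{itemize}
\item[(a)] If $0\leq n\leq n_{\rm c}$, then $E_\Lambda(N)=\mu_{\rm c}N+O(L^{d-1})$, and every ground state satisfies
\[
X(\Lambda)=O(L^{d-1}),\qquad \sum_{x\in\Lambda}w_x=\frac n{n_{\rm c}}L^d+o(L^d).
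\]
\item[(b)] If $n_{\rm c}<n\leq\frac12$, then $E_\Lambda(N)=(e_0(n)+2dJ)L^d+O(L^{d-1})$, and every ground state satisfies $\sum_{x\in\Lambda}v_x=O(L^{d-1})$.
\end{itemize}
\end{theorem}

In case (a), a fraction $n/n_{\rm c}$ of the sample is ferromagnetic and the rest is N\'eel. All remaining sites together weigh no more than a surface. This rules out canted states, spirals of fixed pitch, and a positive density of polarons. Case (b) is the saturated ferromagnet.

Conjugation by $(-1)^{|x|}$ maps $K$ to $4d-K$. Hence the ground states at densities $n$ and $1-n$ have the same spins, and the theorem covers all fillings.

\subsection{Low temperature}

At inverse temperature $\beta$, the pressure is
\begin{equation}
P(\beta,\mu)=\lim_{L\to\infty}\frac1{\beta|\Lambda|}\log\int\Tr\exp\Bigl\{-\beta\Bigl(\mathcal H_\Lambda(S)-\mu\sum_xc_x^\dagger c_x\Bigr)\Bigr\}\,\dd S ,
\end{equation}
where $\dd S$ is the product of the uniform probability measures on the spheres. The limit exists by the usual subadditivity argument, and it is convex in $\mu$. Its one-sided derivatives $\partial^\pm_\mu P$ are the limiting densities.

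\begin{theorem}\label{thmtemp}
Let $d\geq2$, $0<J\leq J_0$ and $\delta>0$. For every sufficiently large $\beta$ there is $\mu_*$, with $|\mu_*-\mu_{\rm c}|<\beta^{-1/2}$, such that
\[
\partial_\mu^-P(\beta,\mu_*)\leq\delta,\qquad \partial_\mu^+P(\beta,\mu_*)\geq n_{\rm c}-\delta .
\]
Furthermore, let $|\mu-\mu_{\rm c}|\leq\beta^{-1/2}$. For all large $L$, the thermal expectation of $S_x\cdot S_y$, averaged over the bonds of $\Lambda$, is at most $-1+\delta$ if $\mu<\mu_*$, and at least $1-\delta$ if $\mu>\mu_*$.
\end{theorem}

The transition is thus of first order, and the canonical free energy is affine in the density on $[\delta,n_{\rm c}-\delta]$. By the symmetry above there is a second transition at $4d-\mu_*$, on the hole-doped side. We make no claim of magnetic long-range order.

The usual methods do not give Theorem \ref{thmtemp}. No symmetry exchanges the two phases, and no reflection positivity is available for chessboard estimates \cite{KS}. Pirogov--Sinai theory \cite{PS,Zah,BKL} relies on convergent expansions for the pure phases. Here both phases have gapless spin waves, and in the metal the range of the effective interaction diverges as $\beta\to\infty$. We keep the induction on the size of contours, which is due to Zahradn\'\i k \cite{Zah}. The expansions are replaced by a bound on the partition function of a region of arbitrary shape (Proposition \ref{propshape}).

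Theorem \ref{thmineq} is proved in Section \ref{secineq} and Theorem \ref{thmground} in Section \ref{secground}. Section \ref{seclocal} introduces a local energy, and Section \ref{sectemp} contains the proof of Theorem \ref{thmtemp}. A few elementary estimates are collected in the appendix.

\section{The hopping operator in a finite domain}\label{secineq}

In this section $C$ and $c$ denote positive constants that depend only on $d$. We write $p=p(\mu)$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\subsection{The bulk term}

Let $\caL$ be the operator on $\ell^2(\bbZ^d;\bbC^2)$ that multiplies by $\varepsilon_k$ in Fourier space. The formula $(Zu)(x)=u(x)z_x$ defines an isometry $Z$ from $\ell^2(\Lambda)$ into this space, and $K=Z^*\caL Z$. Put $A=(\mu-\caL)_+$ and $B=(\caL-\mu)_+$. All diagonal entries of $Z^*AZ$ are equal to $p$.

Let $\gamma$ be an operator on $\ell^2(\Lambda)$ with $0\leq\gamma\leq1$, and let $\rho_x=\gamma(x,x)$. Its deficit is
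\begin{equation}\label{deficit}
\caD=p|\Lambda|-\Tr(\mu-K)\gamma=\Tr AZ(1-\gamma)Z^*+\Tr BZ\gamma Z^* .
\end{equation}
Both terms on the right are nonnegative, which is the Berezin--Li--Yau bound. Our first lemma says that the deficit is large wherever the density is low. The triangle inequality is used as in the work of Rumin \cite{Rum}; see also \cite{FLLS}.

\begin{lemma}\label{lemdens}
$\caD\geq\sum_{x\in\Lambda}\bigl(\sqrt p-\sqrt{\mu\rho_x}\bigr)_+^2$.
\end{lemma}

\begin{proof}
Since $1-\gamma\geq(1-\gamma)^2$, the first trace in \eqref{deficit} is at least
\[
\sum_x\|A^{1/2}Z\delta_x-A^{1/2}Z\gamma\delta_x\|^2 .
\]
Now $\|A^{1/2}Z\delta_x\|^2=p$, while $A\leq\mu$ gives $\|A^{1/2}Z\gamma\delta_x\|^2\leq\mu\rho_x$.
\end{proof}

\subsection{Spin stiffness}

The deficit also detects variations of the spins. Let $\Pi_x$ be the projector onto $z_x$ in $\bbC^2$. For $y\notin\Lambda$ we set $z_y=0$, $\Pi_y=0$ and $t_{xy}=0$. The operator $ZZ^*$ is multiplication by $\Pi_x$. Define
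\begin{equation}\label{defomega}
\hat\Pi(q)=\sum_x\Pi_x\ee^{\mathrm iq\cdot x},\qquad \omega(q)=\int\min\bigl\{(\mu-\varepsilon_k)_+,(\varepsilon_{k+q}-\mu)_+\bigr\}\,\dd k .
\end{equation}

\begin{lemma}\label{lemfourier}
$\caD\geq\frac12\int\|\hat\Pi(q)\|_2^2\,\omega(q)\,\dd q$.
\end{lemma}

\begin{proof}
For $s>0$, let $A_s$ and $B_s$ be the spectral projectors of $A$ and $B$ for the interval $(s,\infty)$. Writing $ZZ^*=Z(1-\gamma)Z^*+Z\gamma Z^*$, we get
\[
\|A_sZZ^*B_s\|_2\leq\|A_sZ(1-\gamma)^{1/2}\|_2+\|\gamma^{1/2}Z^*B_s\|_2 .
\]
Square this and integrate over $s$. By \eqref{deficit} the right side gives at most $2\caD$. In Fourier space the left side gives $\int\|\hat\Pi(q)\|_2^2\,\omega(q)\,\dd q$.
\end{proof}

\begin{lemma}\label{lemstiff}
There is $C_0\geq1$ such that $\sum_{x\in\Lambda}v_x\rho_x\leq C_0\caD$ for all $0<\mu\leq1$.
\end{lemma}

\begin{proof}
Write $\gamma=\sum_j|u_j\rangle\langle u_j|$ and $\psi_j=Zu_j$. We have $(1-\Pi_y)\psi_j(y)=0$, so for $x\in\Lambda$ and $y\sim x$,
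\begin{equation}\label{wedge}
\rho_x(1-|t_{xy}|^2)=\sum_j\bigl|(1-\Pi_y)(\psi_j(x)-\psi_j(y))\bigr|^2 .
\end{equation}
The left sides add up to $2d\sum_xv_x\rho_x$. We bound the sum of the right sides over all ordered pairs of neighbors in $\bbZ^d$.

Let $f$ be the function that equals 1 on $[0,2\mu]$, vanishes on $[3\mu,\infty)$, and is linear in between. We split $\psi_j=(1-f(\caL))\psi_j+f(\caL)\psi_j$. Since $\varepsilon(1-f(\varepsilon))^2\leq2(\varepsilon-\mu)_+$, the first parts contribute at most $C\Tr BZ\gamma Z^*\leq C\caD$.

For the second parts, fix a unit vector $e$ and take $x=y+e$. Then
\[
(f(\caL)\psi_j)(y+e)-(f(\caL)\psi_j)(y)=\sum_rG(r)\,z_{y+r}\,u_j(y+r),
\]
where $\hat G(k)=(\ee^{\pm\mathrm ik\cdot e}-1)f(\varepsilon_k)$. Apply $1-\Pi_y$, take the squared norm, and sum over $j$. Because $\gamma\leq1$, the result is at most
\[
\sum_r|G(r)|^2\,|(1-\Pi_y)z_{y+r}|^2\leq\sum_r|G(r)|^2\,\|\Pi_{y+r}-\Pi_y\|_2^2 .
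\]
By Plancherel's identity, the sum of this expression over $y$ is
\[
\int\|\hat\Pi(q)\|_2^2\int|\hat G(k+q)-\hat G(k)|^2\,\dd k\,\dd q .
\]
The function $\hat G$ is supported in $|k|\leq C\sqrt\mu$, is bounded by $C\sqrt\mu$, and has Lipschitz constant at most $C$. So the inner integral is at most $C\mu^{d/2}\min(|q|^2,\mu)$. By Lemma \ref{lemapp}(a) this is at most $C\omega(q)$, and Lemma \ref{lemfourier} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmineq}}

We first combine Lemmas \ref{lemdens} and \ref{lemstiff}, with weights $1-\sqrt\mu$ and $\sqrt\mu$. Put $M=1/(C_0\sqrt\mu)$ and $r_x=\sqrt{\mu\rho_x/p}$. Then
\[
\caD\geq(1-\sqrt\mu)\,p\sum_x\bigl[(1-r_x)_+^2+Mv_xr_x^2\bigr]\geq(1-\sqrt\mu)\,p\sum_x\frac{Mv_x}{1+Mv_x}.
\]
We apply this in a subset $\Omega\subset\Lambda$. Passing to a subset only increases the $v_x$, and $\sqrt\mu M\leq1$. Thus, for every $0\leq\gamma\leq1$ that is supported in $\Omega$,
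\begin{equation}\label{tail}
\Tr(\mu-K)\gamma\leq p\sum_{x\in\Omega}\frac{1+v_x}{1+Mv_x}.
\end{equation}
The summand does not vanish at $v_x=1$, so we must discard the deep N\'eel regions.

Let $\theta=\mu^{1/8}$ and $F=\{x\in\Lambda:w_x\geq\theta\}$. Let $\partial F$ be the set of sites of $F$ that have a neighbor in $\Lambda\setminus F$. We take $\mu$ so small that $4d^2\theta\leq\frac12$ and $M\theta^3\geq4$. A bond from $F$ to $\Lambda\setminus F$ has $|t_{xy}|^2\leq2d\theta\leq\frac12$. Hence $v_x\geq1/(4d)$ on $\partial F$.

From now on $\gamma$ is the projector onto the eigenvalues of $K$ below $\mu$. The corresponding eigenfunctions satisfy $(2d-\lambda)u(x)=\sum_{y\sim x}t_{xy}u(y)$ with $2d-\lambda\geq1$. By the Schwarz inequality,
\[
\rho_x\leq2d\,w_x\sum_{y\sim x}\rho_y .
\]
Let $a_i$ be the sum of $\rho_x$ over the sites whose graph distance in $\Lambda$ to $F$ is at least $i$. Using $\rho_y\leq1$, we find
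\[
a_1\leq4d^2\theta\,(a_1+|\partial F|),\qquad a_{i+1}\leq4d^2\theta\,a_i\quad(i\geq1).
\]
Take $m=4d+13$. Since $p\geq c\mu^{1+d/2}$, we obtain
\[
a_m\leq C\theta^{m-1}|\partial F|\leq Cp\sqrt\mu\,|\partial F| .
\]

Let $\Omega$ consist of the sites at distance at most $m$ from $F$, and let $\gamma_\Omega=1_\Omega\gamma1_\Omega$. We have $\mu-2d\leq0$ and $|\gamma(x,y)|\leq\frac12(\rho_x+\rho_y)$. Therefore
\[
\Tr(\mu-K)_+\leq\Tr(\mu-K)\gamma_\Omega+2d\,a_m ,
\]
and we can apply \eqref{tail} to $\gamma_\Omega$.

The set $\Omega\setminus F$ has at most $C|\partial F|$ sites, and at each of them the summand in \eqref{tail} is at most $4/M$. On $F$ we have
\[
w_x^3(1+Mv_x)\geq w_x^3+4v_x\geq1+v_x ,
\]
so the summand is at most $w_x^3=w_x^2-w_x^2v_x$. Altogether,
\[
\Tr(\mu-K)_+\leq p\sum_{x\in F}w_x^2-p\,|\partial F|\Bigl(\frac{\mu^{1/4}}{4d}-C\sqrt\mu\Bigr).
\]
The last bracket is positive for small $\mu$. \qed

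\section{Zero temperature}\label{secground}

We now prove Theorem \ref{thmground}. A stiffness bound is needed for chemical potentials above $\mu_0$. We have
\[
\int\|\hat\Pi(q)\|_2^2\,\varepsilon_q\,\dd q=\sum_{\{x,y\}:\,x\sim y}\|\Pi_x-\Pi_y\|_2^2=2d\sum_{x\in\Lambda}v_x .
\]
So Lemmas \ref{lemfourier} and \ref{lemapp}(b) give a constant $c_1=c_1(d)>0$ such that
\begin{equation}\label{highmu}
p(\mu)|\Lambda|-\Tr(\mu-K)_+\geq c_1\sum_xv_x\qquad(\mu_0\leq\mu\leq2d).
\end{equation}
We choose $J_0$ so that $J\leq J_0$ implies $\mu_{\rm c}\leq\mu_0/2$ and $p_{\rm c}\leq c_1/2$.

Let $E(S,N)$ be the lowest energy of $N$ electrons in the configuration $S$. For every $\mu$,
\begin{equation}\label{legendre}
E(S,N)\geq\mu N-\Tr(\mu-K)_++p_{\rm c}\sum_xw_x .
\end{equation}
For upper bounds we use \cite[Proposition 5.1]{FLU}. It implies that the sum of the $N$ lowest Dirichlet eigenvalues of the discrete Laplacian in a finite set $\Lambda'$ is at most
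\[
|\Lambda'|\,e_0(N/|\Lambda'|)+2d\,|\partial\Lambda'| ,
\]
where $\partial\Lambda'$ is the set of sites of $\Lambda'$ that have a neighbor outside $\Lambda'$.

\begin{proof}[Proof of Theorem \ref{thmground}(a)]
Let $\Lambda'$ consist of the first $\lceil N/n_{\rm c}\rceil$ sites of $\Lambda$ in lexicographic order. Take the ferromagnet in $\Lambda'$ and the N\'eel state in its complement, and put all electrons in $\Lambda'$. Since $e_0$ is increasing and $e_0(n_{\rm c})+p_{\rm c}=\mu_{\rm c}n_{\rm c}$, this gives $E_\Lambda(N)\leq\mu_{\rm c}N+O(L^{d-1})$.

By \eqref{legendre} and Theorem \ref{thmineq}, for $0<\mu\leq\mu_0$,
\[
E(S,N)\geq\mu N+(p_{\rm c}-p(\mu))\sum_xw_x+p(\mu)X(\Lambda).
\]
The choice $\mu=\mu_{\rm c}$ yields the energy and the bound on $X(\Lambda)$. The choices $\mu=\mu_{\rm c}\pm u$ show that a ground state satisfies
\[
\frac{p_{\rm c}-p(\mu_{\rm c}-u)}u\sum_xw_x-O\Bigl(\frac{L^{d-1}}u\Bigr)\leq N\leq\frac{p(\mu_{\rm c}+u)-p_{\rm c}}u\sum_xw_x+O\Bigl(\frac{L^{d-1}}u\Bigr).
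\]
Let $L\to\infty$ and then $u\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmground}(b)]
The ferromagnet gives the upper bound for the energy. Choose $\mu\in(\mu_{\rm c},2d]$ with $p'(\mu)=n$. If $\mu\leq\mu_0$, Theorem \ref{thmineq} and $1-w_x^2\geq v_x$ give \eqref{highmu} with $p(\mu)$ in place of $c_1$. In either case \eqref{highmu} holds with a constant $c'>p_{\rm c}$. Then \eqref{legendre} becomes
\[
E(S,N)\geq\mu N-p(\mu)|\Lambda|+p_{\rm c}|\Lambda|+(c'-p_{\rm c})\sum_xv_x .
\]
Both claims follow, because $\mu n-p(\mu)=e_0(n)$.
\end{proof}

\section{Local energies}\label{seclocal}

From here on $d\geq2$ and $J\leq J_0$ are fixed. Constants $C$ may depend on $d$ and $J$, but on nothing else.

\subsection{Periodic configurations}

Let $\bbT=(\bbZ/L\bbZ)^d$ with $L$ even. We regard a configuration on $\bbT$ as a periodic configuration on $\bbZ^d$. Then $w_x$ is periodic, and $K$ is a periodic operator on $\ell^2(\bbZ^d)$. For periodic operators, $\tr Y=\sum_{x\in\bbT}Y(x,x)$ is a trace.

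Let $g(\lambda)=\beta^{-1}\log(1+\ee^{\beta(\mu-\lambda)})$, with $g(\lambda)=(\mu-\lambda)_+$ when $\beta=\infty$. We have
\begin{equation}\label{gmix}
0\leq g(\lambda)-(\mu-\lambda)_+\leq\frac1\beta,\qquad g(\lambda)=\int(s-\lambda)_+\,g''(s)\,\dd s ,
\end{equation}
and $g''$ is a probability density. A {\it weight} is a function $\chi:\bbT\to[0,1]$. Its energy is
\begin{equation}
H(\chi;S,\mu)=\sum_{x\in\bbT}\chi_x^2\,\bigl[p_{\rm c}w_x-g(K)(x,x)\bigr].
\end{equation}
This is linear in $\chi^2$ and concave in $\mu$. We omit arguments that are clear from the context, and we write $H(S)$ when $\chi\equiv1$. We set
\[
\|\chi\|^2=\sum_x\chi_x^2,\qquad \|\nabla\chi\|^2=\sum_{\{x,y\}:\,x\sim y}(\chi_x-\chi_y)^2 ,
\]
and we denote by $[\chi]$ the support of $\chi$ together with its neighbors.

A site has {\it type} $+$ if $w_x>\frac12$, and type $-$ otherwise. Two simple facts are used repeatedly:
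\begin{equation}\label{types}
\begin{gathered}
v_x\leq2w_xv_x\ \text{ for type }+,\qquad w_x\leq2w_xv_x\ \text{ for type }-;\\
\text{a bond that joins different types has an endpoint with }wv\geq1/(8d).
\end{gathered}
\end{equation}
For the second, let $x$ have type $+$ and $y$ type $-$. If $|t_{xy}|^2\geq\frac12$ then $w_y\geq1/(4d)$, and otherwise $v_x\geq1/(4d)$.

\begin{lemma}\label{lemlocal}
Let $\beta\in(0,\infty]$.
\begin{itemize}
\item[(a)] If $S=S'$ on $[\chi]$, then $|H(\chi;S)-H(\chi;S')|\leq\|\nabla\chi\|^2$.
\item[(b)] If $0\leq\mu\leq1$, then
\[
\Bigl|H(\chi)-(p_{\rm c}-p(\mu))\sum_x\chi_x^2w_x\Bigr|\leq C\bigl(X([\chi])+\|\nabla\chi\|^2\bigr)+\frac{\|\chi\|^2}\beta .
\]
\item[(c)] If $0<\mu\leq\mu_0$, then $H(S)\geq(p_{\rm c}-p(\mu))\sum_xw_x+p(\mu)X(\bbT)-|\bbT|/\beta$.
\item[(d)] $|H(S)-H(S')|\leq C\sum_x|S_x-S'_x|$.
\end{itemize}
\end{lemma}

\begin{proof}
For real $s$, put
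\[
\caR_s(\chi)=\tr(\chi(s-K)\chi)_+=\max_{0\leq\gamma\leq1}\tr\chi(s-K)\chi\gamma .
\]
This depends only on the spins in the support of $\chi$. We claim that
\begin{equation}\label{ims}
0\leq\tr\chi^2(s-K)_+-\caR_s(\chi)\leq\|\nabla\chi\|^2 .
\end{equation}
The first inequality follows from $s-K\leq(s-K)_+$. For the second, take $\gamma=1_{\{K<s\}}$ and use the IMS localization formula
\[
\chi Y\chi=\tfrac12(\chi^2Y+Y\chi^2)-\tfrac12[\chi,[\chi,Y]],\qquad Y=s-K .
\]
The double commutator has entries $(\chi_x-\chi_y)^2t_{xy}$ for $x\sim y$, and $|\gamma(x,y)|\leq1$. This proves \eqref{ims}, and (a) follows by \eqref{gmix}.

The same proof gives \eqref{ims} for a finitely supported $\chi$ on $\bbZ^d$, with the ordinary trace. When $\chi$ is the indicator of a cube $\Lambda$, $\caR_s(\chi)$ is the trace of $(s-K)_+$ for the finite system $\Lambda$. Apply Theorem \ref{thmineq} to a cube made of many periods, and divide by their number. This gives $\tr(\mu-K)_+\leq p(\mu)\sum_{x\in\bbT}w_x^2$, which implies (c).

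For (b) we may take $\beta=\infty$, by \eqref{gmix}. Since $(\mu-K)_+\leq(2d-K)^2$, we have
\[
0\leq(\mu-K)_+(x,x)\leq2d\,w_x .
\]
So the sites of type $-$ contribute at most $CX([\chi])$ to the left side of (b). Let $\zeta$ be the restriction of $\chi$ to the sites of type $+$. By \eqref{types}, $\|\nabla\zeta\|^2\leq\|\nabla\chi\|^2+CX([\chi])$.

We have $\caR_\mu(\zeta)\leq p(\mu)\|\zeta\|^2$, because $\mu-K\leq Z^*AZ$. For a lower bound, take $\gamma=Z^*1_{\{\caL<\mu\}}Z$. Its entries are $\gamma(x,x)=\gamma_0$ and $\gamma(x,y)=\gamma_1t_{xy}$ for $x\sim y$, where $|\gamma_1|\leq1$ and $(\mu-2d)\gamma_0+2d\gamma_1=p(\mu)$. Using $2\zeta_x\zeta_y=\zeta_x^2+\zeta_y^2-(\zeta_x-\zeta_y)^2$, we get
\[
\caR_\mu(\zeta)\geq\sum_x\zeta_x^2\,(p(\mu)-2d\,v_x)-\|\nabla\zeta\|^2 .
\]
Now (b) follows from \eqref{ims} and \eqref{types}.

For (d), choose the phases so that $|z_x-z_x'|\leq|S_x-S_x'|$. Since $|g'|\leq1$,
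\[
|\tr g(K)-\tr g(K')|\leq\tr|K-K'|\leq C\sum_x|S_x-S'_x| .
\]
The first inequality reduces to the usual one for matrices by the Floquet decomposition.
\end{proof}

\subsection{A priori bounds}

Let $\langle\cdot\rangle_\mu$ be the probability measure proportional to $\ee^{-\beta H(S,\mu)}\dd S$. It is invariant under all translations of $\bbT$. Let
\[
P_L(\mu)=\frac1{\beta|\bbT|}\log\int\ee^{-\beta H(S,\mu)}\dd S .
\]
Tracing out the electrons in \eqref{ham}, for a cube of side $L$, gives the effective energy $p_{\rm c}\sum_xw_x-\Tr g(K)$. By \eqref{ims} on $\bbZ^d$, this differs from $H(S)$ by $O(L^{d-1})$, uniformly in $S$ and $\mu$. Hence $P_L(\mu)$ converges to $P(\mu)=P(\beta,\mu)$.

We put $b=\beta^{-1/2}$, and we call $\{\mu:|\mu-\mu_{\rm c}|\leq b\}$ the {\it window}. Let $H^0$ be the energy for $\beta=\infty$ and $\mu=\mu_{\rm c}$. For $\beta\geq1$ and $\mu$ in the window, Lemma \ref{lemlocal} and \eqref{gmix} give
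\begin{equation}\label{Hzero}
\begin{gathered}
H^0(S)\geq p_{\rm c}X(\bbT),\qquad |H^0(\chi)|\leq C\bigl(X([\chi])+\|\nabla\chi\|^2\bigr),\\
|H(\chi)-H^0(\chi)|\leq2b\|\chi\|^2 .
\end{gathered}
\end{equation}
The local number of electrons is $N(\chi)=-\partial_\mu H(\chi)$. Note that $P_L'(\mu)=\langle N(1)\rangle_\mu/|\bbT|$.

\begin{lemma}\label{lemapriori}
Let $\delta>0$. There is a constant $C_\delta$ such that the following holds for large $\beta$, uniformly in $L$.
\begin{itemize}
\item[(a)] For $0<\mu\leq\mu_0$, we have $|P_L(\mu)-(p(\mu)-p_{\rm c})_+|\leq C\beta^{-1}\log\beta$.
\item[(b)] For $\mu$ in the window, $\langle X(\bbT)\rangle_\mu\leq Cb|\bbT|$.
\item[(c)] For $\mu$ in the window, and for all $S$ and $\chi$,
\[
\Bigl|N(\chi)-n_{\rm c}\sum_x\chi_x^2w_x\Bigr|\leq\frac\delta{20}\|\chi\|^2+C_\delta\bigl(X(\bbT)+\|\nabla\chi\|^2\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
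The upper bound in (a) follows from Lemma \ref{lemlocal}(c). For the lower bound, restrict each spin to lie within $1/\beta$ of its value in the ferromagnet or in the N\'eel state, and use Lemma \ref{lemlocal}(d).

The entropy of $\langle\cdot\rangle_\mu$ relative to $\dd S$ is nonpositive. So $\langle H\rangle_\mu\leq-|\bbT|P_L(\mu)\leq Cb|\bbT|$, and (b) follows from \eqref{Hzero}.

By concavity, $N(\chi)$ lies between the difference quotients of $-H(\chi)$ over $[\mu-u,\mu]$ and $[\mu,\mu+u]$. Fix $u$ so small that the corresponding quotients of $p$ are within $\delta/40$ of $n_{\rm c}$ for large $\beta$. Then (c) follows from Lemma \ref{lemlocal}(b).
\end{proof}

\section{Positive temperature}\label{sectemp}

\subsection{Gluing two configurations}

Two configurations in the same phase may point in different directions. The next lemma joins them at a small cost.

Let $\ell\geq2$ be an integer. Let $D:\bbT\to\bbZ$ satisfy $|D(x)-D(y)|\leq1$ for $x\sim y$, and put $\caN=\{|D|\leq2\ell\}$. Let $\sigma:\caN\to\{\pm\}$ take equal values at neighboring sites. A site $x\in\caN$ is {\it wrong} for a configuration if its type differs from $\sigma(x)$. For $a\in\bbZ$ we define the weights
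\[
\varphi_a=\cos\vartheta_a,\qquad\psi_a=\sin\vartheta_a,\qquad\text{where }\vartheta_a=\tfrac\pi2\min\{1,(D-a)_+/\ell\}.
\]

\begin{lemma}\label{lemglue}
For any $S$ and $S'$ there is a configuration $S''$, equal to $S$ on $\{D\leq0\}$ and to $S'$ on $\{D\geq\ell\}$, such that
\[
H(S'')\leq H(\varphi_0;S)+H(\psi_0;S')+C\,\mathcal E .
\]
This holds for $H^0$, and for $H$ with $\mu$ in the window. Here
\begin{align*}
\mathcal E={}&X(\caN;S)+\#\{x\text{ wrong for }S:D(x)=0\}\\
&+X(\caN;S')+\#\{x\in\caN\text{ wrong for }S'\}+(\ell^{-2}+b)|\caN| .
\end{align*}
\end{lemma}

\begin{proof}
We first construct $S''$ with $X(\caN;S'')\leq C\mathcal E$. For $x\in\caN$, let $s_x=S_x$ if $\sigma(x)=+$, and $s_x=(-1)^{|x|}S_x$ if $\sigma(x)=-$. Define $s'$ and $s''$ in the same way. On a bond of $\caN$, the quantity $|s_x-s_y|^2$ equals $4(1-|t_{xy}|^2)$ or $4|t_{xy}|^2$, according to the sign. Consequently
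\begin{equation}\label{stagger}
w_xv_x\leq C\sum_{y\sim x}|s_x-s_y|^2,\qquad\text{and}\qquad|s_x-s_y|^2\leq16d\,w_xv_x\ \text{ if $x$ is not wrong.}
\end{equation}

Let $\tilde s$ be obtained from $s$ by putting one fixed unit vector at all sites that are wrong for $S$. Sum the squared gradients over the bonds of $\caN$. By \eqref{stagger} and \eqref{types}, this sum is at most $CX(\caN;S)$ for $\tilde s$. By \eqref{stagger}, it is at most $C\mathcal E$ for $s'$. It is therefore at most $C\mathcal E$ for
\[
u=(1-\theta)\tilde s+\theta s',\qquad\theta=\min\{1,D_+/\ell\}.
\]
Lemma \ref{lemapp}(c) gives a field $\bar u$ of unit vectors that obeys the same bound, and that equals $u$ wherever $|u|=1$. We set $s''=\bar u$ on $\{0<D<\ell\}$, and we let $S''$ be as prescribed elsewhere.

On $\{0\leq D\leq\ell+1\}$ we have $s''=\bar u$, except at the sites with $D=0$ that are wrong for $S$. So the squared gradients of $s''$, over the bonds that meet $\{0<D\leq\ell\}$, add up to at most $C\mathcal E$. By \eqref{stagger}, the sites with $0\leq D\leq\ell$ contribute at most $C\mathcal E$ to $X(\caN;S'')$. At all other sites $w_x$ is the same as in $S$ or in $S'$. This proves $X(\caN;S'')\leq C\mathcal E$.

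Next we use the identities
\[
1=\varphi_{-\ell}^2+(\psi_{-\ell}\varphi_\ell)^2+\psi_\ell^2,\qquad\varphi_0^2=\varphi_{-\ell}^2+(\psi_{-\ell}\varphi_0)^2,\qquad\psi_0^2=\psi_\ell^2+(\psi_0\varphi_\ell)^2 .
\]
All these weights have $\|\nabla\chi\|^2\leq C\ell^{-2}|\caN|$. The three products satisfy $[\chi]\subset\caN$. By \eqref{Hzero}, their energies in $S''$, $S$ and $S'$ are bounded in absolute value by $C\mathcal E$. Finally, $S''=S$ on $[\varphi_{-\ell}]$ and $S''=S'$ on $[\psi_\ell]$, so Lemma \ref{lemlocal}(a) applies to these two weights.
\end{proof}

\subsection{Contours}

The parameters are chosen in the following order: a small $\kappa>0$, a large multiple $\ell$ of 4, a number $\delta\leq\min(\ell^{-2},n_{\rm c}/2)$, and a large $\beta$. It is enough to prove Theorem \ref{thmtemp} for such $\delta$. We set
\[
R=\ell^2,\qquad\alpha=\bigl(\kappa^{d/(d-1)}+\ell^{-1}\bigr)R^{d-1}.
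\]
All surface errors will be of order $\alpha$ per cell, while the gain will be of order $\kappa R^{d-1}$.

Let $L$ be a large multiple of $R$, and divide $\bbT$ into cubic {\it cells} of side $R$. Two cells are adjacent if they touch, possibly only at a corner. For a cell $Q$, let $Q^*$ be the cube of sites within $\ell^\infty$ distance $R/4$ of $Q$. The cell is {\it bad} if $X(Q^*)>\kappa R^{d-1}$, and {\it good} otherwise.

We use the isoperimetric inequality in a cube \cite{BL}: if a cube is split into two sets that are joined by $m$ bonds, the smaller set has at most $Cm^{d/(d-1)}$ sites. By \eqref{types}, the number of sites of minority type in the cube $Q^*$ of a good cell is at most
\begin{equation}\label{minority}
CX(Q^*)^{d/(d-1)}\leq C\min\bigl\{\kappa^{d/(d-1)}R^d,\;R\,X(Q^*)\bigr\}.
\end{equation}
The {\it sign} of a good cell is its majority type. The cubes $Q^*$ of adjacent cells share at least $(R/2)^d$ sites. So for small $\kappa$, adjacent good cells have the same sign.

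A {\it contour} is a connected component of the set of bad cells. Fix an integer $k\geq0$, and let $L/R>10k$. A contour is {\it small} if it fits in a cube of $k^d$ cells. Let $\Gamma=\Gamma_k$ be the set of cells of all other contours. Each of these contours has at least $k+1$ cells.

The {\it hull} of a small contour is its union with the bounded components of its complement, taken in $\bbZ^d$. Two hulls are either nested, or disjoint and not adjacent. No hull meets or is adjacent to $\Gamma$. The cells that lie outside a hull and are adjacent to it are good. They form a connected set by \cite[Lemma 2]{Tim}, since the cycles of our adjacency graph are generated by triangles. Hence they have a common sign.

We give this sign to all cells of a maximal hull, and we keep the signs of the good cells outside the hulls. This defines a function $\sigma$ on the complement of $\Gamma$ that is equal on adjacent cells. Let $V_\pm$ be the set of sites in cells with $\sigma=\pm$. Let $Y_k$ be the number of cells in the hulls. A contour that is small for $i+1$ but not for $i$ belongs to $\Gamma_i$, so
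\begin{equation}\label{hulls}
Y_k\leq\sum_{i=0}^{k-1}(i+1)^d\,|\Gamma_i| .
\end{equation}

Next we choose where to cut. Let $r(x)$ be the $\ell^\infty$ distance from $x$ to the sites of $\Gamma$. The sites with $0<r\leq R$ lie in at most $3^d|\Gamma|$ good cells, all outside the hulls. Together they have $X\leq C\kappa R^{d-1}|\Gamma|$. By \eqref{minority}, at most $C\kappa^{d/(d-1)}R^d|\Gamma|$ of them are wrong, meaning that their type differs from $\sigma$.

Averaging over the integers $j\in[R/2,3R/4]$, we find one for which the layer $\caN^*=\{|r-j|\leq3\ell\}$ satisfies
\begin{equation}\label{layer}
X(\caN^*)+\#\bigl\{x\text{ wrong}:r(x)\in\{j,j+\ell\}\bigr\}\leq C\alpha|\Gamma| .
\end{equation}
We take the smallest such $j$. We also have $|\caN^*|\leq C\ell R^{d-1}|\Gamma|$. Thus, for large $\beta$,
\begin{equation}\label{layervol}
(\ell^{-2}+b+\delta)\,|\caN^*|\leq C\alpha|\Gamma| .
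\end{equation}

We call $(\Gamma,\sigma,j)$ the {\it data} of the configuration. They determine three weights,
\[
\chi_\Gamma=\cos\vartheta,\qquad\chi_\pm=1_{V_\pm}\sin\vartheta,\qquad\text{where }\vartheta=\tfrac\pi2\min\{1,(r-j)_+/\ell\}.
\]
Their squares add up to 1, and each has $\|\nabla\chi\|^2\leq C\alpha|\Gamma|$. If $\Gamma$ is empty we set $r\equiv\infty$. One of the weights $\chi_\pm$ is then identically 1, and the next two propositions are trivial.

\subsection{Bounds for contours and for pure phases}

\begin{proposition}\label{proppeierls}
For large $\beta$ and for $\mu$ in the window, every configuration satisfies
\[
H(\chi_\Gamma;S,\mu)+P_L(\mu)\|\chi_\Gamma\|^2\geq\bigl(2^{-d}p_{\rm c}\kappa R^{d-1}-C\alpha\bigr)|\Gamma| .
\]
\end{proposition}

\begin{proof}
Let $S'$ be a ferromagnet on $V_+$, a N\'eel state on $V_-$, and arbitrary elsewhere. Apply Lemma \ref{lemglue} to $H^0$ with $D=r-j$, so that $\varphi_0=\chi_\Gamma$. The configuration $S'$ has $w_xv_x=0$ wherever $r\geq2$, and it has no wrong site in $\caN$. So $\mathcal E\leq C\alpha|\Gamma|$ by \eqref{layer} and \eqref{layervol}, and $|H^0(\psi_0;S')|\leq C\alpha|\Gamma|$ by \eqref{Hzero}. Therefore
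\[
H^0(\chi_\Gamma;S)\geq H^0(S'')-C\alpha|\Gamma|\geq p_{\rm c}X(\bbT;S'')-C\alpha|\Gamma| .
\]
Now $S''=S$ on $\{r\leq j\}$, a set that contains the cubes $Q^*$ of all cells of $\Gamma$ together with their neighbors. Each site lies in at most $2^d$ of these cubes. Hence $X(\bbT;S'')\geq2^{-d}\kappa R^{d-1}|\Gamma|$.

Replacing $H^0$ by $H$, and adding the term with $P_L$, costs at most $Cb\|\chi_\Gamma\|^2\leq Cb(3R)^d|\Gamma|$. This is less than $\alpha|\Gamma|$ for large $\beta$.
\end{proof}

The next bound says that the partition function of a pure phase in a region of any shape is at most its bulk value, up to a small surface term.

\begin{proposition}\label{propshape}
Let $\beta$ be large, let $\varsigma\in\{\pm\}$, and let $\mu_\varsigma$ be in the window. Assume that under $\langle\cdot\rangle_{\mu_\varsigma}$ a site has type $-\varsigma$ with probability at most $4\delta/n_{\rm c}$. Fix the data $(\Gamma,\sigma,j)$, and put $U=V_\varsigma\cap\{r\geq j+\ell\}$. Then there is a function $f$ of the spins in $U$ such that
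\[
-\beta H(\chi_\varsigma;S,\mu_\varsigma)\leq f(S_U)
\]
for all $S$ with these data, and
\[
\log\int\ee^{f}\,\dd S_U\leq\beta P_L(\mu_\varsigma)\|\chi_\varsigma\|^2+C\beta\alpha|\Gamma| .
\]
\end{proposition}

\begin{proof}
All energies and expectations in this proof are taken at $\mu_\varsigma$. Let $W=V_\varsigma\cap\{r>j\}$. For a configuration $S'$ and spins $\xi$ on $U$, define
\[
\mathcal Z(\xi,S')=\int\exp\{-\beta H(\xi,\zeta,S'_{\bbT\setminus W})\}\,\dd\zeta ,
\]
where $\zeta$ denotes the spins in $W\setminus U\subset\caN^*$.

Let $S$ have the given data. We apply Lemma \ref{lemglue} with the constant sign $\varsigma$, and with $D=j+\ell-r$ on $V_\varsigma$ and $D=j+\ell$ elsewhere. Then $\varphi_0=\chi_\varsigma$ and $\caN\subset\caN^*$. The glued configuration $S''$ equals $S$ on $U$ and $S'$ outside $W$. Restrict each spin of $\zeta$ to lie within $1/\beta$ of its value in $S''$. By Lemma \ref{lemlocal}(d),
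\[
\log\mathcal Z(S_U,S')\geq-\beta H(\chi_\varsigma;S)-\beta H(\psi_0;S')-C\beta\mathcal E-C|\caN^*|\log\beta .
\]

We average this over $S'$ with the measure $\langle\cdot\rangle$. We have $\langle\mathcal E\rangle\leq C\alpha|\Gamma|$, by \eqref{layer}, \eqref{layervol}, Lemma \ref{lemapriori}(b) and the assumption. By translation invariance, $\langle H(\psi_0)\rangle=h\,(|\bbT|-\|\chi_\varsigma\|^2)$, where $h=\langle H\rangle/|\bbT|$. So the first claim holds with
\[
f(\xi)=\langle\log\mathcal Z(\xi,\cdot)\rangle+\beta h\,(|\bbT|-\|\chi_\varsigma\|^2)+C\beta\alpha|\Gamma| .
\]

Let $\Ent$ denote entropy relative to $\dd S$, and let $s=\Ent(\bbT)/|\bbT|$. Then $s\leq0$ and $\beta P_L=s-\beta h$. H\"older's inequality gives
\[
\log\int\ee^{\langle\log\mathcal Z(\xi,\cdot)\rangle}\dd\xi\leq\Bigl\langle\log\int\mathcal Z(\xi,\cdot)\,\dd\xi\Bigr\rangle=\Ent(W\,|\,\bbT\setminus W)-\beta h|\bbT| .
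\]
The equality holds because $\int\mathcal Z\,\dd\xi$ is the normalization of the conditional law of the spins in $W$. By Lemma \ref{lemapp}(d), and because $\|\chi_\varsigma\|^2\leq|W|$,
\[
\Ent(W\,|\,\bbT\setminus W)\leq s|W|\leq s\|\chi_\varsigma\|^2 .
\]
The second claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmtemp}}

We fix $\kappa$, and then $\ell$, so that the error terms $C\alpha$ of Proposition \ref{proppeierls} and of two uses of Proposition \ref{propshape} add up to at most $2^{-d-1}p_{\rm c}\kappa R^{d-1}$. This is possible since $d/(d-1)>1$. We put
\[
\tau=2^{-d-1}\beta p_{\rm c}\kappa R^{d-1}.
\]

{\it Step 1: three chemical potentials.} Let
\[
\mu'=\inf\{\mu:\partial^+P(\mu)\geq\delta\},\qquad\mu''=\inf\{\mu:\partial^+P(\mu)\geq n_{\rm c}-\delta\}.
\]
Then $\mu'\leq\mu''$. Note that $\beta^{-1}\log\beta=o(b)$. So Lemma \ref{lemapriori}(a) and convexity show that, for large $\beta$, both points are within $b/3$ of $\mu_{\rm c}$, and $\partial^+P\leq n_{\rm c}+\delta/2$ in the window. If $\mu'=\mu''$, this point is the required $\mu_*$.

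Suppose instead that $\Delta=\mu''-\mu'>0$. Let $\mu=\frac12(\mu'+\mu'')$ and $\mu_\pm=\mu\pm\Delta$. These points lie in the window. By convexity,
\[
P(\mu)-P(\mu_-)\geq\delta\Delta/2,\qquad P(\mu_+)-P(\mu)\leq(n_{\rm c}-\delta/4)\Delta .
\]
Hence, for large $L$,
\begin{equation}\label{slopes}
P_L(\mu)-P_L(\mu_-)\geq\delta\Delta/5,\qquad P_L(\mu_+)-P_L(\mu)\leq(n_{\rm c}-\delta/5)\Delta .
\end{equation}
Convexity also gives $\limsup_LP_L'(\mu_-)\leq\delta$ and $\liminf_LP_L'(\mu_+)\geq n_{\rm c}-\delta$. By Lemma \ref{lemapriori}(b) and (c) with $\chi\equiv1$, we get for large $L$
\begin{equation}\label{pure}
n_{\rm c}\langle w_x\rangle_{\mu_-}\leq2\delta,\qquad n_{\rm c}\langle v_x\rangle_{\mu_+}\leq2\delta .
\end{equation}
By Markov's inequality, the assumption of Proposition \ref{propshape} holds for both signs.

{\it Step 2: summing over contours.} Fix $k$. Using the data of $S$, define
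\[
\Psi(S)=\beta\bigl[H(\chi_\Gamma;\mu)+P_L(\mu)\|\chi_\Gamma\|^2\bigr]+\beta\sum_{\varsigma=\pm}\bigl[H(\chi_\varsigma;\mu_\varsigma)+P_L(\mu_\varsigma)\|\chi_\varsigma\|^2\bigr].
\]
The sets $U$ in Proposition \ref{propshape} are disjoint for the two signs. So the two propositions show that the integral of $\ee^{-\Psi}$, over the configurations with given data, is at most $\ee^{-\tau|\Gamma|}$.

Given $\Gamma$, there are at most $R$ choices of $j$ and at most $2\cdot2^{3^d|\Gamma|}$ choices of $\sigma$. A given cell belongs to at most $C^m$ connected sets of $m$ cells, and every component of $\Gamma$ has at least $k+1$ cells. For large $\beta$ it follows that
\[
\int\ee^{-\Psi+\tau|\Gamma|/2}\,\dd S\leq2R\exp(\eta_k|\bbT|),\qquad\eta_k=\ee^{-(k+1)\tau/4}.
\]
The measure $\langle\cdot\rangle_\mu$ has density $\exp\{-\beta H(S,\mu)-\beta P_L(\mu)|\bbT|\}$. By Jensen's inequality,
\begin{equation}\label{jensen}
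\bigl\langle\beta\Phi+\tfrac12\tau|\Gamma|\bigr\rangle_\mu\leq\eta_k|\bbT|+\log2R ,
\end{equation}
where
\[
\Phi=\sum_{\varsigma=\pm}\Bigl[H(\chi_\varsigma;\mu)-H(\chi_\varsigma;\mu_\varsigma)+\bigl(P_L(\mu)-P_L(\mu_\varsigma)\bigr)\|\chi_\varsigma\|^2\Bigr].
\]

{\it Step 3: a lower bound for $\Phi$.} In this step $C'$ denotes constants that may depend on $R$ and $\delta$, but not on $\beta$, $k$ or $L$. The difference $H(\chi_\varsigma;\mu)-H(\chi_\varsigma;\mu_\varsigma)$ is the integral of $N(\chi_\varsigma)$ from $\mu$ to $\mu_\varsigma$. Lemma \ref{lemapriori}(c) and \eqref{slopes} give
\[
\frac\Phi\Delta\geq\frac{3\delta}{20}\bigl(\|\chi_+\|^2+\|\chi_-\|^2\bigr)-\sum_{x\in V_+}v_x-\sum_{x\in V_-}w_x-C'\bigl(X(\bbT)+|\Gamma|\bigr).
\]
Outside the hulls, the cells of $V_\pm$ are good and have sign $\pm$. By \eqref{types} and \eqref{minority}, the two sums add up to at most $R^dY_k+C'X(\bbT)$. Also $\|\chi_+\|^2+\|\chi_-\|^2\geq|\bbT|-(3R)^d|\Gamma|$. Thus
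\[
\Phi\geq\Delta\Bigl[\frac{3\delta}{20}|\bbT|-R^dY_k-C'\bigl(X(\bbT)+|\Gamma|\bigr)\Bigr].
\]
For large $\beta$ we have $C'\beta\Delta\leq C'\beta^{1/2}\leq\tau/4$, and $C'\langle X(\bbT)\rangle_\mu\leq\delta|\bbT|/20$. Then \eqref{jensen} yields, for every $k$ and all large $L$,
\begin{equation}\label{recursion}
\frac\tau4\,\frac{\langle|\Gamma_k|\rangle_\mu}{|\bbT|}+\beta\Delta\Bigl(\frac\delta{10}-\frac{R^d\langle Y_k\rangle_\mu}{|\bbT|}\Bigr)\leq\eta_k+\frac{\log2R}{|\bbT|}.
\end{equation}

{\it Step 4: induction on the size of contours.} We take $\beta$ so large that $\tau\geq4$ and $R^d\sum_{i\geq0}(i+1)^d\eta_i\leq\delta/20$. We claim that, for all $k\geq0$,
\[
\limsup_{L\to\infty}\frac{\langle|\Gamma_k|\rangle_\mu}{|\bbT|}\leq\eta_k\qquad\text{and}\qquad\frac{\beta\Delta\delta}{20}\leq\eta_k .
\]
Assume that the first bound holds for all $i<k$; there is nothing to assume when $k=0$. By \eqref{hulls}, $\limsup_LR^d\langle Y_k\rangle_\mu/|\bbT|\leq\delta/20$. Both bounds for $k$ then follow from \eqref{recursion}. Letting $k\to\infty$ gives $\Delta=0$, a contradiction. This proves the jump of the density.

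{\it Step 5: spin correlations.} The effective energy of the cube $\Lambda$ differs from $H$ by $O(L^{d-1})$, uniformly in $S$ and $\mu$. So the proofs of Lemma \ref{lemapriori}(b) and (c), with $\chi\equiv1$, apply to the cube up to errors $o(L^d)$. As in \eqref{pure}, the mean of $n_{\rm c}w_x$ is then at most $2\delta$ for $\mu<\mu_*$, and the mean of $n_{\rm c}v_x$ is at most $2\delta$ for $\mu>\mu_*$. The bond average of $S_x\cdot S_y$ is the site average of $2w_x-1$, up to $O(1/L)$. Replacing $\delta$ by $n_{\rm c}\delta/8$ completes the proof. \qed

\section{Conclusion}

For weak superexchange, the Maxwell construction between the N\'eel state and the saturated ferromagnet gives the exact ground state energy. The resulting gap in the allowed densities survives thermal fluctuations in every dimension $d\geq2$.

Several questions remain. Our constant $J_0$ is small and we have not tried to compute it. Some restriction is necessary, in view of the phases found in \cite{Alo}, but we expect Theorem \ref{thmground} to hold up to the point where the first of these phases appears.

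We have also assumed an infinite Hund coupling. When the coupling is large but finite, virtual hopping generates a superexchange near the filled lower band, and simulations show phase separation even for $J=0$ \cite{Yun}. Section \ref{sectemp} uses the model only through Lemmas \ref{lemlocal} and \ref{lemapriori}, so the task is to extend these two lemmas.

Finally, Theorem \ref{thmtemp} controls the magnetic correlations only at short distances. For $d\geq3$ we expect both coexisting phases to have long-range order. Proving this would require control of the spin waves on all scales, which our argument avoids.

\appendix
\section{}

We collect here four estimates that were used above. Part (c) is a lattice version of the projection argument of Hardt, Kinderlehrer and Lin \cite{HKL}. Part (d) is a form of Han's inequality \cite{Han}.

\begin{lemma}\label{lemapp}
Let $\omega$ be given by \eqref{defomega}, and let $q\in[-\pi,\pi]^d$.
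\begin{itemize}
\item[(a)] If $0<\mu\leq1$, then $\omega(q)\geq c\,\mu^{d/2}\min(|q|^2,\mu)$.
\item[(b)] If $\mu_0\leq\mu\leq2d$, then $\omega(q)\geq c\,\varepsilon_q$.
\item[(c)] Let $u$ map the vertices of a finite graph into the closed unit ball of $\mathbb R^3$. There is a map $\bar u$ into the unit sphere, equal to $u$ wherever $|u|=1$, such that
\[
\sum_{x\sim y}|\bar u_x-\bar u_y|^2\leq C\sum_{x\sim y}|u_x-u_y|^2 .
\]
\item[(d)] For a translation invariant measure on $\bbT$ with a positive continuous density, and for $W\subset\bbT$, we have $\Ent(W\,|\,\bbT\setminus W)\leq|W|\,\Ent(\bbT)/|\bbT|$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of (a) and (b)]
For real $a,a'$, with $a_-=(-a)_+$,
\[
a_++a'_+-(a+a')_+=\min(a_+,a'_-)+\min(a_-,a'_+).
\]
Take $a=\mu-\varepsilon_{k-q/2}$ and $a'=\mu-\varepsilon_{k+q/2}$, and integrate over $k$. Since $\omega$ is even, we get
\[
\omega(q)=I(1,\dots,1)-I(y),\qquad I(y)=\int\Bigl(\mu-2d+2\sum_iy_i\cos k_i\Bigr)_+\dd k ,
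\]
where $y_i=\cos(q_i/2)\in[0,1]$. Put $s=\sum_i(1-y_i)$, and note that $s\geq c|q|^2$.

If $\mu\leq1$, the integrand of $I(y)$ vanishes unless $\cos k_i>\frac12$ for all $i$. It is therefore at most $(\mu-s-\varepsilon_k)_+$. Hence
\[
\omega(q)\geq p(\mu)-p(\mu-s)\geq p'(\mu/2)\min(s,\mu/2),
\]
which gives (a).

The function $I$ is convex, and even in each variable. So it is nondecreasing in each $y_i\in[0,1]$, and
\[
\omega(q)\geq\max_i(1-y_i)\,\bigl[I(1,1,\dots,1)-I(0,1,\dots,1)\bigr].
\]
The bracket equals $\int[(m+2\cos k_1)_+-m_+]\,\dd k$, where $m=\mu-2d+2\sum_{i\geq2}\cos k_i$. The integral over $k_1$ is nonnegative, and it is positive when $|m|<2$. For $0<\mu<4d$ this happens on a set of positive measure. The bracket is continuous in $\mu$, and (b) follows.
\end{proof}

\begin{proof}[Proof of (c)]
For $|a|\leq\frac12$ and $u\neq a$, let $\pi_a(u)$ be the point where the ray from $a$ through $u$ meets the unit sphere. Then $\pi_a(u)=u$ if $|u|=1$. The point $\pi_a(u)$ is a Lipschitz function of $(u-a)/|u-a|$, uniformly in $a$. Thus
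\[
|\pi_a(u)-\pi_a(u')|\leq C\,\frac{|u-u'|}{|u-a|}.
\]
In three dimensions $\int_{|a|\leq1/2}|u-a|^{-2}\,\dd a\leq C$. So $\bar u=\pi_a(u)$ obeys the required bound on average over $a$, and hence for some $a$ outside the range of $u$.
\end{proof}

\begin{proof}[Proof of (d)]
Order the sites of $\bbT$, and let $s_x$ be the entropy of the spin at $x$ conditioned on all earlier spins. Then $\sum_xs_x=\Ent(\bbT)$. Conditioning decreases entropy, so the chain rule gives
\[
\Ent(W'\,|\,\bbT\setminus W')\leq\sum_{x\in W'}s_x
\]
for every set $W'$. Sum this over the $|\bbT|$ translates $W'$ of $W$. Each site is counted $|W|$ times.
\end{proof}

\begin{thebibliography}{FLLS}

\bibitem[Alo]{Alo} J.~L.~Alonso, J.~A.~Capit\'an, L.~A.~Fern\'andez, F.~Guinea and V.~Mart\'\i n-Mayor, {\it Monte Carlo determination of the phase diagram of the double-exchange model}, Phys.\ Rev.\ B {\bf 64}, 054408 (2001).

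\bibitem[AH]{AH} P.~W.~Anderson and H.~Hasegawa, {\it Considerations on double exchange}, Phys.\ Rev.\ {\bf 100}, 675 (1955).

\bibitem[AG]{AG} D.~P.~Arovas and F.~Guinea, {\it Some aspects of the phase diagram of double-exchange systems}, Phys.\ Rev.\ B {\bf 58}, 9150 (1998).

\bibitem[Ber]{Ber} F.~A.~Berezin, {\it Covariant and contravariant symbols of operators}, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ {\bf 36}, 1134 (1972).

\bibitem[BL]{BL} B.~Bollob\'as and I.~Leader, {\it Edge-isoperimetric inequalities in the grid}, Combinatorica {\bf 11}, 299 (1991).

\bibitem[BKL]{BKL} J.~Bricmont, K.~Kuroda and J.~L.~Lebowitz, {\it First order phase transitions in lattice and continuous systems: extension of Pirogov--Sinai theory}, Commun.\ Math.\ Phys.\ {\bf 101}, 501 (1985).

\bibitem[DHM]{DHM} E.~Dagotto, T.~Hotta and A.~Moreo, {\it Colossal magnetoresistant materials: the key role of phase separation}, Phys.\ Rep.\ {\bf 344}, 1 (2001).

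\bibitem[FLLS]{FLLS} R.~L.~Frank, M.~Lewin, E.~H.~Lieb and R.~Seiringer, {\it A positive density analogue of the Lieb--Thirring inequality}, Duke Math.\ J.\ {\bf 162}, 435 (2013).

\bibitem[FLU]{FLU} J.~K.~Freericks, E.~H.~Lieb and D.~Ueltschi, {\it Segregation in the Falicov--Kimball model}, Commun.\ Math.\ Phys.\ {\bf 227}, 243 (2002).

\bibitem[dG]{dG} P.-G.~de~Gennes, {\it Effects of double exchange in magnetic crystals}, Phys.\ Rev.\ {\bf 118}, 141 (1960).

\bibitem[Han]{Han} T.~S.~Han, {\it Nonnegative entropy measures of multivariate symmetric correlations}, Inform.\ Control {\bf 36}, 133 (1978).

\bibitem[HKL]{HKL} R.~Hardt, D.~Kinderlehrer and F.-H.~Lin, {\it Existence and partial regularity of static liquid crystal configurations}, Commun.\ Math.\ Phys.\ {\bf 105}, 547 (1986).

\bibitem[KKM]{KKM} M.~Yu.~Kagan, D.~I.~Khomskii and M.~V.~Mostovoy, {\it Double-exchange model: phase separation versus canted spins}, Eur.\ Phys.\ J.\ B {\bf 12}, 217 (1999).

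\bibitem[KS]{KS} R.~Koteck\'y and S.~B.~Shlosman, {\it First-order phase transitions in large entropy lattice models}, Commun.\ Math.\ Phys.\ {\bf 83}, 493 (1982).

\bibitem[LY]{LY} P.~Li and S.-T.~Yau, {\it On the Schr\"odinger equation and the eigenvalue problem}, Commun.\ Math.\ Phys.\ {\bf 88}, 309 (1983).

\bibitem[Nag]{Nag} E.~L.~Nagaev, {\it Physics of Magnetic Semiconductors}, Mir, Moscow (1983).

\bibitem[PS]{PS} S.~A.~Pirogov and Ya.~G.~Sinai, {\it Phase diagrams of classical lattice systems}, Theor.\ Math.\ Phys.\ {\bf 25}, 1185 (1975).

\bibitem[Rum]{Rum} M.~Rumin, {\it Balanced distribution-energy inequalities and related entropy bounds}, Duke Math.\ J.\ {\bf 160}, 567 (2011).

\bibitem[Tim]{Tim} \'A.~Tim\'ar, {\it Boundary-connectivity via graph theory}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 141}, 475 (2013).

\bibitem[Yun]{Yun} S.~Yunoki, J.~Hu, A.~L.~Malvezzi, A.~Moreo, N.~Furukawa and E.~Dagotto, {\it Phase separation in electronic models for manganites}, Phys.\ Rev.\ Lett.\ {\bf 80}, 845 (1998).

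\bibitem[YM]{YM} S.~Yunoki and A.~Moreo, {\it Static and dynamical properties of the ferromagnetic Kondo model with direct antiferromagnetic coupling between the localized $t_{2g}$ electrons}, Phys.\ Rev.\ B {\bf 58}, 6403 (1998).

\bibitem[Zah]{Zah} M.~Zahradn\'\i k, {\it An alternate version of Pirogov--Sinai theory}, Commun.\ Math.\ Phys.\ {\bf 93}, 559 (1984).

\bibitem[Zen]{Zen} C.~Zener, {\it Interaction between the $d$-shells in the transition metals. II}, Phys.\ Rev.\ {\bf 82}, 403 (1951).

\end{thebibliography}

\end{document}
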